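\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Singular Plane Curves and Descendant Invariants]
{Singular Plane Curves of Arbitrary Genus and the Descendant Invariants of the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Characteristic number, Severi variety, plane curve singularity, stable map, descendant Gromov-Witten invariant.}
\subjclass{Primary 14N10, 14N35. Secondary 14C17, 14H50.}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\pp}{{\mathbf P^2}}
\newcommand{\Mbar}{\overline M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\frB}{\mathfrak B}
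\newcommand{\frC}{\mathfrak C}
\newcommand{\frE}{\mathfrak E}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\des}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\begin{abstract}
We prove that the plane curves with any prescribed singularities and arbitrarily many nodes are counted, in all genera and all but finitely many degrees, by a single polynomial in finitely many descendant series of the projective plane. The same holds for any prescribed contact conditions. Conversely, every descendant series is a polynomial in series of contact characteristic numbers.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

In this paper we show that the Gromov-Witten theory of the complex projective plane governs the enumeration of plane curves with arbitrary singularities, in arbitrary genus. We expect the same to be true of any del Pezzo surface, but one step of our proof uses the description of a map to $\pp$ by three sections of a line bundle.

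The model for such a statement is the fact that the Severi degrees
\begin{align*}
N_{d,g}=&\text{ the number of irreducible nodal plane curves of degree $d$ and}\\
&\text{ geometric genus $g$ through $3d+g-1$ general points}
\end{align*}
are Gromov-Witten invariants. Now fix a nonempty finite collection $S$ of topological or analytic types of singularities other than nodes. Let $k$ be the number of conditions which $S$ imposes on curves of given degree and genus; for instance $k=\kappa$ if $S$ consists of $\kappa$ ordinary cusps. We study the numbers
\begin{align*}
N_{d,g}(S)=&\text{ the number of irreducible plane curves of degree $d$ and geometric}\\
&\text{ genus $g$ which have the singularities $S$, are otherwise nodal, and}\\
&\text{ pass through $a=3d+g-1-k$ general points.}
\end{align*}
They are finite for all $g$ once $d$ reaches a bound $d_0$ depending only on $S$. We prove (Theorem~\ref{singular}) that there is a polynomial $P_S$ with rational coefficients for which
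\begin{equation}
\label{mainformula}
\sum_{d\geq d_0}\ \sum_{g\geq0}N_{d,g}(S)\,\frac{q^du^g}{a!}
=P_S\bigl(q,u,\des{\alpha_1},\dots,\des{\alpha_l}\bigr).
\end{equation}
Here the $\des{\alpha_i}$ are generating series, over all degrees and genera, of descendant invariants of $\pp$. As we define them in section~\ref{series}, they do not involve $S$, and the finite list which can occur is explicit. They can be computed by virtual localization \cite{GP}. Thus finitely many rational constants determine $N_{d,g}(S)$ for every $g$ and every $d\geq d_0$, with no restriction on the number of nodes.

Formula (\ref{mainformula}) holds equally for any algebraic condition on the jets of a curve at finitely many points, such as contacts of any orders with given curves. It also has a converse (Theorem~\ref{rings}). The series of all these enumerative problems generate exactly the ring of descendant series, and this ring is already generated by the numbers of curves having prescribed contacts with lines.

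The difficulty is that the virtual class also counts degenerate maps. These may have contracted components of high genus, multiple covers, or components whose own singularities move in a family of excessive dimension. We do not classify them. Instead we show in section~\ref{points} that a map through enough general points consists of a \emph{small} part of bounded complexity and a \emph{big} part which moves freely. In section~\ref{cone} we show that the intrinsic normal cone sees only the small part and a bounded jet of the big part. So each unwanted contribution is the answer to another problem of the same kind, posed for the big part. Section~\ref{comparison} shows that the new problem is simpler than the old one, and concludes by induction.

Ernstr\"om and Kennedy \cite{EK} encoded the tangency characteristic numbers of rational plane curves in a deformation of quantum cohomology. Graber, Kock and Pandharipande \cite{GKP} expressed these numbers by descendants and found the corrections needed in genus $1$ and $2$. Zinger \cite{Zinger05} gave a method for counting rational curves with prescribed singularities. In arbitrary genus there are the recursion of Caporaso and Harris \cite{CH} for nodal curves, the divisor class formulas of Diaz and Harris \cite{DH}, and the count by Ganor and Shustin \cite{GS} of curves with one cusp. Other singularities are treated by the universal polynomials of Kleiman and Piene \cite{KP}, Kazarian \cite{Kazarian}, Li and Tzeng \cite{LT}, and Rennemo \cite{Rennemo}. These require the degree to be large compared with the number of nodes, and so they do not reach curves of fixed genus and large degree. We know of no earlier formula valid in all genera even for two cusps.

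Our argument also compares integrals over the main component of the stack of stable maps to $\pp$ with virtual integrals. The prototype is Zinger's comparison in genus one \cite{Zinger08}; for reduced invariants in higher genus see \cite{CMMP} and \cite{Xu}. We owe the idea of splitting the normal cone into its components to Chang and Li \cite{CL15}, and the use of linear local equations to Hu and Li \cite{HL}.

The reader should be aware that ours is an existence theorem, like those of \cite{LT} and \cite{Rennemo}. We identify the leading term of $P_S$, and the proof constructs the other coefficients as intersection numbers on finitely many stacks. But it gives no useful bound on the degree of $P_S$ in $q$ and $u$, and we evaluate the coefficients only for one cusp.

\section{Two lemmas on cycles}
\label{cycles}

We work over $\C$, and all cycles have rational coefficients. For intersection theory we refer to \cite{Fulton}, and on stacks to \cite{Vistoli}, \cite{EG} and \cite{Kresch}. The multiplicity of a cycle at a point is defined by linearity from that of a variety. It is preserved by smooth pullback, and so makes sense on a stack.

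\begin{lem}
\label{descent}
Let $\pi_\mu\colon X_\mu\to Q$ be smooth morphisms of algebraic stacks of finite type, and let $\zeta_\mu$ be a cycle on $X_\mu$. Suppose that the multiplicity of $\zeta_\mu$ at $x$ depends only on the point $\pi_\mu(x)$, and not otherwise on $x$ or $\mu$. Then there is a cycle $\Xi$ on $Q$ with $\zeta_\mu=\pi_\mu^*\Xi$ for all $\mu$.
\end{lem}

\begin{proof}
A cycle is determined by its multiplicities, since a nonzero cycle has nonzero multiplicity at a general point of a largest component. Hence $\zeta_\mu$ and $\zeta_{\mu'}$ have the same pullback to $X_\mu\times_QX_{\mu'}$. By smooth descent they come from a cycle on the union of the open images of the $\pi_\mu$. Let $\Xi$ be its closure.
\end{proof}

For the second lemma, suppose we are given countably many proper Deligne-Mumford stacks $M_\mu$, with open substacks $M_\mu^\circ$ and smooth morphisms $M_\mu^\circ\to Q$. If $\Xi$ is a cycle on $T\times Q$, write $\Xi_\mu$ for the closure in $T\times M_\mu$ of its pullback to $T\times M^\circ_\mu$.

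\begin{lem}
\label{eliminate}
Let $F$ be a vector bundle on a proper Deligne-Mumford stack $T$, let $\beta$ be a product of first Chern classes of line bundles on $T$, and let $\Xi$ be a cycle on $F\times Q$. Then there is a cycle $Y$ on $Q$ such that, for every $\mu$,
$$
\mathrm{pr}_{2*}\bigl(\beta\cap0_F^!\,[\Xi_\mu]\bigr)=[Y_\mu]\quad\text{in }A_*M_\mu.
$$
\end{lem}

\begin{proof}
The operation $\Xi\mapsto\Xi_\mu$ commutes with proper push-forward in the first factor. The Gysin map $0^!_F$ is obtained by taking the closure in $\mathbf P(F\oplus1)$, capping with the top Chern class of the universal quotient, and pushing forward \cite[Proposition 3.3]{Fulton}. Choose a projective scheme $T'$ mapping onto the flag bundle of this quotient. The closure of $\Xi$ is the push-forward of a cycle $\Xi'$ on $T'\times Q$. By the projection formula we are reduced to computing $\mathrm{pr}_{2*}(\beta'\cap[\Xi'_\mu])$, where $\beta'$ is a product of very ample divisor classes on $T'$.

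A very general hyperplane section of $T'$ contains the image of no component of $\Xi'$. It also contains the image of no component of the part of $\Xi'_\mu$ lying outside $T'\times M^\circ_\mu$, for any $\mu$. Cutting by it therefore commutes with $\Xi'\mapsto\Xi'_\mu$. Cut by one such section for each factor of $\beta'$, and push forward to $Q$.
\end{proof}

\section{The descendant series}
\label{series}

Let $d>0$. Taking the image cycle defines a morphism from $\Mbar_{g,n}(\pp,d)$ to the projective space of curves of degree $d$. Let $H$ be the pullback of the hyperplane class; it is the condition of passing through a point. Let $h_i$ be the pullback of the class of a line by the $i$th evaluation map, and let $\psi_i$ be the $i$th cotangent class. For $n\geq1$ and a polynomial $\alpha$ in these $2n$ classes we define the \emph{descendant series}
$$
\des\alpha=\sum_{d>0,\ g\geq0}q^du^g\int\alpha\exp(H)\cap[\Mbar_{g,n}(\pp,d)]^\vir.
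$$
If $\alpha$ is homogeneous, we call $k=\deg\alpha-n$ its \emph{defect} and $3k+n$ its \emph{weight}. Only the term $H^a/a!$ with $a=3d+g-1-k$ contributes. Since $H^a=0$ for $a>d(d+3)/2$, the coefficient of each power of $q$ is a polynomial in $u$. We will see in Lemma~\ref{bounded} that $\des\alpha=0$ if $k<0$.

These are the usual descendant invariants, up to a triangular change of basis. Indeed, imposing the $a$ point conditions at extra markings amounts, by the comparison formula for the $\psi$ classes, to replacing each factor $\psi_i^mh_i^c$ with $m>0$ by $\psi_i^mh_i^c+\psi_i^{m-1}h_i^{c+2}$.

Let $\calA_w$ be the $\Q[q,u]$-module spanned by $1$ and by the products of descendant series whose weights have sum at most $w$. Nonzero series have positive weight, so this module is finitely generated. The union $\calA$ of the $\calA_w$ is a ring.

For $K\geq1$, let $J^K$ be the variety of morphisms $\operatorname{Spec}\C[y]/(y^{K+1})\to\pp$, and let $G^K$ be the group of automorphisms of the source. The stack of jets at $n$ points is $\calJ_n^K=[J^K/G^K]^n$. Now $J^K$ is an iterated affine bundle over $\pp$, and $G^K$ is an extension of $\C^*$ by a unipotent group. Hence
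$$
A^*\calJ_n^K=\Q[h_1,\psi_1,\dots,h_n,\psi_n]/(h_1^3,\dots,h_n^3).
$$

Our induction forces us to allow disconnected curves. Fix a partition $I$ of $\{1,\dots,n\}$ into nonempty sets $I_1,\dots,I_m$. For a list $\lambda$ of genera $g_j\geq0$ and degrees $d_j>0$, put
$$
M_\lambda=\prod_{j=1}^m\Mbar_{g_j,I_j}(\pp,d_j),\qquad
\rho_\lambda=\sum_{j=1}^m(3d_j+g_j-1),\qquad
x^\lambda=\prod_{j=1}^mq^{d_j}u^{g_j}.
$$
On $M_\lambda$ we let $H$ be the sum of the classes from the factors. For a point $f\colon C\to\pp$ of $M_\lambda$, let $D$ be $K+1$ times the sum of the markings. Restriction to $D$ gives a morphism $\jet\colon M_\lambda\to\calJ_n^K$. We call $f$ \emph{$K$-free} if $C$ is nonsingular and $H^1(C,\calN_f(-D))=0$, where $\calN_f=f^*T_\pp/T_C$ is the normal sheaf. This group is the obstruction space for deforming $f$ with prescribed jets. So the $K$-free maps form an open substack $M_\lambda^\circ$ of dimension $\rho_\lambda+n$, on which $\jet$ is smooth. As in section~\ref{cycles}, a cycle $Y$ on $\calJ_n^K$ determines a cycle $Y_\lambda$ on $M_\lambda$.

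A \emph{problem} is a triple $(I,Y,\alpha)$, where $Y$ is an integral closed substack of $\calJ_n^K$ and $\alpha$ is a monomial in the $h_i$ and $\psi_i$. Its defect is $k=\codim Y+\deg\alpha-n$, and its weight is $w=3k+n$. It has an actual and a virtual series:
\begin{align*}
\Phi_e&=\sum_{\lambda:\ \text{all }d_j>e}x^\lambda\int\alpha\exp(H)\cap[Y_\lambda],\\
\Phi^\vir&=\sum_\lambda x^\lambda\int\alpha\exp(H)\jet^*[Y]\cap[M_\lambda]^\vir.
\end{align*}
In both, only the power $H^{\rho_\lambda-k}$ contributes. The class $\alpha[Y]$ is a linear combination of products $\alpha_1\cdots\alpha_m$, where $\alpha_j$ involves only the markings in $I_j$. The series $\Phi^\vir$ is the same combination of the products $\des{\alpha_1}\cdots\des{\alpha_m}$, and so lies in $\calA_w$.

We will compute $\Phi^\vir$ from a cone. Let $\frB$ be the stack of pointed prestable curves $C$ of the given genera, with a line bundle $L$ of the given degrees and three sections generating $L|_D$. We require $L$ to have nonnegative degree on every component and positive degree on the unstable ones. This is a smooth quotient stack of finite type, and it is smooth over $\calJ_n^K$. A stable map is a point of $\frB$ together with an extension of the three sections to $C$, without common zeros. The morphism $M_\lambda\to\frB$ has the relative obstruction theory given by $R\pi_*\calL(-D)^{\oplus3}$, where $\pi$ is the universal curve, and this yields the usual virtual class. (See \cite[Section 2]{CL12} for $D=0$; prescribing the sections on $D$ only changes the smooth base.)

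Let $\frE$ be the vector bundle stack $h^1/h^0$ of this complex \cite{BF}. Its points are the pairs $(f,\xi)$ with $\xi\in H^1(C,L(-D))^{\oplus3}$. Let $\frC\subset\frE$ be the intrinsic normal cone of $\jet^{-1}(Y)$ relative to the preimage of $Y$ in $\frB$. Virtual pullback commutes with proper push-forward and with Chern classes \cite{Manolache}, so that
\begin{equation}
\label{conefla}
\jet^*[Y]\cap[M_\lambda]^\vir=0^!_\frE[\frC].
\end{equation}
Over $M_\lambda^\circ$ the stack $\jet^{-1}(Y)$ is reduced and is cut out transversely. There $\frC$ is the whole restriction of $\frE$ to $\jet^{-1}(Y)$.

\section{Stable maps through general points}
\label{points}

Consider a stable map in $M_\lambda$. Let $\nu$ be the number of nodes of its source. For each normalized component $C_v$, let $g_v$ be the genus, $d_v$ the degree, and $n_v$ the number of special points. Put
$$
\epsilon=\nu+\sum_{d_v=0}(g_v-1).
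$$
Each connected component of the source has positive degree, so $\nu$ is at least the number of contracted components. Hence $\epsilon\geq\sum_{d_v=0}g_v\geq0$. The genus formula gives
\begin{equation}
\label{rho}
\rho_\lambda=\epsilon+\sum_{d_v>0}(3d_v+g_v-1).
\end{equation}
We have $\sum n_v=2\nu+n$, and by stability $n_v\geq3-3g_v$ when $d_v=0$. Therefore
\begin{equation}
\label{stability}
\nu+\sum_{d_v>0}n_v\leq3\epsilon+n.
\end{equation}

Given an integer $k$, call an irreducible substack $W\subset M_\lambda$ \emph{relevant} if its image in the product of the spaces of plane curves has dimension at least $\rho_\lambda-k$. If $W$ is irrelevant, then $H^{\rho_\lambda-k}$ annihilates every class supported on its closure.

\begin{lem}
\label{bounded}
Let $f$ be a general member of a relevant substack $W$.
\begin{enumerate}
\item We have $0\leq\epsilon\leq k$ and $\nu\leq3k+n$. In particular nothing is relevant if $k<0$.
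\item A component which is not mapped birationally onto a curve has $d_v\leq k$ and $g_v\leq2k$.
\item If $d_v>k$, then $H^1(C_v,\calN_{f|C_v}(-D_v))=0$ for every effective divisor $D_v$ of degree at most $3d_v-k-2$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with an argument of Arbarello and Cornalba (cf.\ \cite[Section 2]{CH}). Let $\varphi$ be a general member of a family of birational maps of degree $d'$ from nonsingular curves of genus $g'$, whose images depend on $b$ parameters. Let $\calN'$ be $\calN_\varphi$ modulo torsion, a line bundle of degree at most $3d'+2g'-2$. If the normal field of a first-order deformation is a torsion section, then the variation of the equation of the image vanishes on the image. So the image does not move to first order, and
\begin{equation}
\label{AC}
b\leq h^0(\calN')\leq3d'+g'-1.
\end{equation}

Now let $c$ run over the distinct irreducible curves in the image of $f$. Let $b_c$ be the dimension of the family in which $c$ moves as $f$ moves in $W$. Let $s_c$ be the sum of $3d_v+g_v-1$ over the components mapping onto $c$. If these cover $c$ with total degree $m_c$, then $s_c\geq m_cb_c$ by the Riemann-Hurwitz formula and (\ref{AC}). Since $W$ is relevant, $\sum b_c\geq\rho_\lambda-k$. By (\ref{rho}),
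$$
\epsilon+\sum_c(s_c-b_c)\leq k,
$$
and all the terms are nonnegative. Together with (\ref{stability}) this proves (1). It also proves (2) for contracted components. If $m_c\geq2$, then $s_c\leq2(s_c-b_c)\leq2k$. This proves the rest of (2), because $3d_v+g_v-1\geq2d_v$. It shows too that a component with $d_v>k$ is birational onto a curve $c$ with $m_c=1$.

For such a component, $h^0(\calN')\geq b_c\geq3d_v+g_v-1-k$. Thus $h^0(\calN'(-D_v))\geq g_v+1$, and $\calN'(-D_v)$ is nonspecial. Torsion does not affect $H^1$, so (3) follows.
\end{proof}

\section{Finite determinacy of the normal cone}
\label{cone}

Fix $I$ and $Y\subset\calJ_n^K$. A \emph{type} is a graph $\Gamma$ whose connected components carry the legs $I_1,\dots,I_m$, and whose vertices are divided into \emph{small} and \emph{big} ones. Each small vertex is assigned a genus and a degree for which it is stable. A \emph{labeling} $\mu$ assigns to each big vertex a genus and a positive degree. We consider labelings for which each connected component has positive degree, so that $\mu$ determines a list $\lambda$.

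A stable map with dual graph $(\Gamma,\mu)$ has two parts. One is its restriction to the union $Z$ of the small components. The other is its restriction to the normalization $B$ of the union of the big components. The curve $B$ has $r$ special points, each of which is a marking, a point of attachment to $Z$, or a branch of a node lying only on big components.

Let $M_\Gamma$ be the proper stack of stable maps attached to the small vertices and glued along the edges between them. Let $M_\mu$ be the product of the stacks of stable maps attached to the big vertices. It is a stack of the kind considered in section~\ref{series}, with $r$ markings. Let $\Sigma_\mu\subset M_\Gamma\times M_\mu$ be the closed substack on which the evaluations match along the remaining edges, and let $\gamma\colon\Sigma_\mu\to M_\lambda$ be the gluing map. Over the stratum of maps with dual graph $(\Gamma,\mu)$ it is \'etale of degree $|\Aut(\Gamma,\mu)|$.

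Let $\frE_\Gamma$ be the vector bundle stack on $M_\Gamma$ defined by the restriction of $\calL(-D)^{\oplus3}$ to $Z$. Restriction gives a linear morphism from $\gamma^*\frE$ to the pullback of $\frE_\Gamma$. It is smooth and surjective, since the kernel of the restriction of sheaves is flat over $\Sigma_\mu$ and has no $H^2$. Finally, let $\frC_{\Gamma,\mu}$ be the part of the cycle $[\frC]$ made up of the components whose general point has dual graph $(\Gamma,\mu)$.

\begin{prop}
\label{determinacy}
For each type $\Gamma$ there are an integer $K'\geq K$ and a cycle $\Xi$ on $\frE_\Gamma\times\calJ_r^{K'}$ with the following property. For every labeling $\mu$, let $\Sigma_\mu^\circ\subset\Sigma_\mu$ be the open substack on which the dual graph is $(\Gamma,\mu)$ and $f|_B$ is $K'$-free. Then over $\Sigma^\circ_\mu$ the cycle $\gamma^*\frC_{\Gamma,\mu}$, regarded as a cycle on the pullback of $\frE$, is the preimage of $\Xi$.
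\end{prop}

\begin{proof}
Let $Q\subset\frE_\Gamma\times\calJ_r^{K'}$ be the closed substack on which the evaluations match. The morphism $\gamma^*\frE|_{\Sigma_\mu^\circ}\to Q$ is smooth, and by the preimage of a cycle on $Q$ we mean its pullback. By Lemma~\ref{descent} it suffices to find $K'$ such that the multiplicity of $\frC_{\Gamma,\mu}$ at $(f,\xi)$ depends only on $f|_Z$, on $\xi|_Z$, and on the $K'$-jets of $f|_B$. We will do so by comparing a chart for $M_\lambda$ with a model built from these data alone.

We first choose $K'$. Regard $Z$ as pointed by its markings and by its points of attachment $z_i$ to $B$. Choose a nonsingular affine scheme $U$, smooth over the stack of pointed prestable curves with a line bundle, whose image contains every pair $(Z,L|_Z)$ arising from $M_\Gamma$. Let $(\mathcal Z,\calL)$ be the family over $U$. For each $i$ the coherent sheaves
$$
R^1\pi_*\calL(-D+lz_i),\qquad l=0,1,2,\dots,
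$$
form a sequence of surjections. Since $U$ is noetherian, there is a $K'\geq K$ such that all these sequences are constant for $l\geq K'$. Consequently, for $l>K'$, every principal part of exact order $l$ at $z_i$ is the leading term of a section of $\calL(-D+lz_i)$ over $U$.

Next we construct the chart at a point $f$ of $\Sigma_\mu^\circ$, given by a triple $s$ of sections of $L$. We make the following choices once and for all for each $f|_Z$. Take a point of $U$ over $(Z,L|_Z)$, with complete local ring $R_Z$. Over $R_Z$ take formal coordinates at the markings, and at each point of attachment a formal coordinate, again called $z_i$. Trivialize $\calL$ along $z_i$, in such a way that on the closed fiber the trivialization is given by a linear form in $s$. Take a relative effective divisor $P$, away from the special points, with $H^1(Z,L(P-D))=0$. By the choice of $K'$ we may take, for each $l>K'$, a section $\phi_{il}$ of $\calL$ on $\mathcal Z$ which vanishes on $D$, is regular away from $z_i$, and has polar part
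$$
z_i^{-l}+\sum_{p=1}^{K'}b_{ilp}\,z_i^{-p},\qquad b_{ilp}\in R_Z.
$$

On $B$, let $D'$ be $K'+1$ times the sum of the special points. Take formal coordinates $y_i$ at these points. Trivialize $L$ there by linear forms in $s$, using the same form on the two branches of each node. The Taylor expansions of $s$ to order $K'$ are then determined by the $K'$-jets of $f|_B$. Let $R_B$ be the base of a versal deformation of $(B,L|_B)$ together with the coordinates and trivializations on $D'$. Its tangent space is $H^1(B,\mathcal D(-D'))$, where $\mathcal D$ is the sheaf of differential operators of order at most one on $L$. Extend the formal coordinates and trivializations over $R_B$. Take a relative effective divisor $P'$, away from the special points, with $H^1(B,L(P'-D'))=0$.

Let $R_0=R_Z[[t]]$, with one variable $t_i$ for each node lying on a big component. Gluing the two families by the equations $z_iy_i=t_i$, and likewise at the nodes lying only on big components, we obtain a versal deformation $(\mathcal C,\calL)$ of $(C,L)$ over $R_0\widehat\otimes R_B$. We have $H^1(C,L(P+P'-D))=0$. Let $X$ be the completion at $s$ of the vector bundle of triples of sections of $\calL(P+P')$. It is formally smooth over $\frB$. The principal parts along $P$ and $P'$ are sections $\theta$ and $\theta'$ of vector bundles $E$ and $E'$ on $X$, and their zero scheme is a formally smooth chart for $M_\lambda$. Let $X_Y\subset X$ be the preimage of $Y$. The normal cone of $\{\theta=\theta'=0\}$ in $X_Y$, which lies in $E\oplus E'$, is then a chart for $\frC$.

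Now we define the model $X_0$. It parametrizes over $R_0$ the following data:
\begin{itemize}
\item vectors $c_{ip}$ with three entries, for $1\leq p\leq K'$ and each point of attachment;
\item a triple $\sigma$ of sections of $\calL(P+K'\sum z_i)$ on $\mathcal Z$ whose polar part at $z_i$ is $\sum_pt_i^pc_{ip}z_i^{-p}$;
\item a triple of $K$-jets at each marking on $B$.
\end{itemize}
We complete at the point given by $s|_Z$ and the Taylor coefficients of $s|_B$. Since $H^1(Z,L(P))=0$, the formal scheme $X_0$ is smooth over $R_0$. It carries a section $\theta_0$, the principal part of $\sigma$ along $P$, and a map to $\calJ_n^K$. All of this depends only on $f|_Z$ and on the $K'$-jets of $f|_B$.

There is a morphism $\Psi\colon X\to X_0$, which we define modulo each power of the maximal ideal. At the node $z_iy_i=t_i$, the universal triple of sections has an expansion
$$
\sum_{l\geq1}\tilde c_{il}\,y_i^l+(\text{a power series in }z_i).
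$$
It therefore restricts to a triple $\tilde\sigma$ on $\mathcal Z$ whose polar part at $z_i$ is $\sum_lt_i^l\tilde c_{il}z_i^{-l}$. Put
\begin{equation}
\label{truncate}
\sigma=\tilde\sigma-\sum_i\sum_{l>K'}t_i^l\,\tilde c_{il}\,\phi_{il},\qquad
c_{ip}=\tilde c_{ip}-\sum_{l>K'}t_i^{l-p}\,b_{ilp}\,\tilde c_{il}.
\end{equation}
The sums are finite because the $t_i$ are nilpotent, and $\sigma$ has the required polar parts. At the markings on $B$ we take the jets of the universal triple. The $\phi_{il}$ are regular along $P$ and vanish on $D$. Hence $\Psi^*\theta_0=\theta$, and $\Psi$ commutes with the maps to $\calJ_n^K$.

We claim that, after trivializing $E'$, the morphism $(\Psi,\theta')$ is formally smooth. Its source and target are smooth over $R_0$, so it suffices to check surjectivity on tangent spaces over the closed point of $R_0$. There all $t_i$ vanish, and (\ref{truncate}) becomes $\sigma=\tilde\sigma$, $c_{ip}=\tilde c_{ip}$. Take a tangent vector to the target. It prescribes the variation of $s$ on $Z$. On $B$ it prescribes a principal part along $P'$ and part of a jet along $D'$; the constant terms at the points of attachment are those of the variation on $Z$. Complete the jet by zeros. The obstruction to realizing these data on $B$ lies in $H^1(B,L(-D'))^{\oplus3}$, and a tangent vector to $R_B$ changes it by its image under
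$$
H^1(B,\mathcal D(-D'))\longrightarrow H^1(B,L(-D'))^{\oplus3}.
$$
This map is induced by applying an operator to $s$. By the Euler sequence the cokernel of $\mathcal D\to L^{\oplus3}$ is the normal sheaf of $f|_B$. Since $f|_B$ is $K'$-free, the map is surjective. This proves the claim.

Thus $X$ is the product of $X_0$, a formal disk with coordinates $\theta'$, and another formal disk. Let $C_0\subset E$ be the normal cone of $\{\theta_0=0\}$ in the preimage of $Y$ in $X_0$. Our chart for $\frC$ is the product of $C_0$, the fiber of $E'$, and the last disk.

Let $\mathfrak n\subset R_0$ be the ideal of the locus on which all the nodes of $C$ persist. The components of $\frC_{\Gamma,\mu}$ through $(f,\xi)$ are the components of $\frC$ through that point on which $\mathfrak n$ vanishes. So the multiplicity we want is the Samuel multiplicity, in top dimension, of the module of $\mathfrak n$-power torsion in the complete local ring of the cone. This is unchanged by adjoining formal variables. It can therefore be computed on $C_0$, at any $\eta\in E$ such that some $(\eta,\eta')\in E\oplus E'$ has coboundary $\xi$. By the choice of $P'$, the coboundaries from $E'$ make up the kernel of
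$$
H^1(C,L(-D))^{\oplus3}\longrightarrow H^1(Z,L(-D))^{\oplus3}.
$$
Hence we may take for $\eta$ any vector whose coboundary on $Z$ is $\xi|_Z$. The multiplicity thus depends only on the data named at the start.
\end{proof}

\section{The comparison theorem}
\label{comparison}

\begin{thm}
\label{compare}
For every problem of weight $w$, and for all sufficiently large $e$,
$$
\Phi_e-\Phi^\vir\in\calA_{w-1}.
$$
In particular $\Phi_e\in\calA_w$.
\end{thm}

\begin{proof}
If the defect $k$ is negative, both series vanish by Lemma~\ref{bounded}. So we assume $k\geq0$, whence $w\geq1$, and argue by induction on $w$. Take any $e$ with $e\geq k$ and $3e\geq k+2+n(K+1)$.

Let $\Phi^\vir_e$ be the part of $\Phi^\vir$ in which all $d_j>e$. It is obtained by subtracting a polynomial from each factor of each product $\des{\alpha_1}\cdots\des{\alpha_m}$. Nonzero factors have positive weight, so $\Phi^\vir-\Phi_e^\vir\in\calA_{w-1}$.

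By (\ref{conefla}), $\Phi_e^\vir$ is a sum of contributions from the components of the cones $\frC$. We call a component relevant if its image in $M_\lambda$ is relevant for the defect $k$. The others contribute zero, and we may keep or discard them at will. If a general point of a relevant component has nonsingular source, then it is $K$-free by Lemma~\ref{bounded}(3). So the components with nonsingular general source contribute exactly $\Phi_e$. We must show that the total contribution of the rest lies in $\calA_{w-1}$.

Consider first a single type $\Gamma$ with at least one edge. Take $K'$ and $\Xi$ from Proposition~\ref{determinacy}. Choose a two-term resolution by vector bundles of the complex defining $\frE_\Gamma$, and let $F$ be its term of degree one. Pull $\Xi$ back to $F\times\calJ_r^{K'}$, keeping the same name. Let $e'$ be so large that $e'\geq k$ and $3e'\geq k+2+r(K'+1)$, and write $\mu>e'$ if all degrees in the labeling $\mu$ exceed $e'$. For such $\mu$, Lemma~\ref{bounded}(3) shows that $f|_B$ is $K'$-free at a general point of every relevant component of $\frC_{\Gamma,\mu}$.

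Taking closures commutes with smooth pullback. A Gysin map is inverse to a pullback, so it is unchanged if we pull back a cycle by a smooth linear surjection of vector bundle stacks. Proposition~\ref{determinacy} therefore shows that the cycles $\frC_{\Gamma,\mu}$, for the isomorphism classes of labelings $\mu>e'$, contribute
\begin{equation}
\label{contribution}
\frac{q^{d(\Gamma)}u^{g(\Gamma)}}{|\Aut\Gamma|}\sum_{\mu>e'}x^\mu
\int_{M_\Gamma\times M_\mu}\alpha\exp(H)\cap0_F^![\Xi_\mu].
\end{equation}
Here $d(\Gamma)$ is the total degree of the small vertices, and $g(\Gamma)$ is their total genus plus the first Betti number of $\Gamma$. If there is no big vertex, then (\ref{contribution}) is a monomial in $q$ and $u$, which lies in $\calA_{w-1}$. So suppose there is one.

On $M_\Gamma\times M_\mu$ we have $\alpha=\alpha_\Gamma\alpha'$ and $H=H_\Gamma+H'$, with the first factor or summand coming from $M_\Gamma$ and the second from $M_\mu$. Let $\rho_\Gamma$ be the sum of $3d_v+g_v-1$ over the small vertices of positive degree. By Lemma~\ref{bounded}(1), $H_\Gamma^b=0$ for $b>\rho_\Gamma$. Expand $\exp(H_\Gamma)$, and apply Lemma~\ref{eliminate} to each class $\beta=\alpha_\Gamma H_\Gamma^b$. We find that (\ref{contribution}) is a linear combination, over $\Q[q,u]$, of the series $\Phi_{e'}$ of finitely many problems $(I',Y',\alpha')$. Here $I'$ is the partition of the $r$ special points among the big vertices. These problems do not depend on $e'$.

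Let us compute the weight of one which contributes. If its defect is $k'$, then the exponents of $H$ give
$$
b+(\rho_\mu-k')=\rho_\lambda-k.
$$
By (\ref{rho}), $\rho_\lambda=\epsilon+\rho_\Gamma+\rho_\mu$. Since $b\leq\rho_\Gamma$, we get $k'\leq k-\epsilon$. By (\ref{stability}), $r\leq3\epsilon+n-\nu$. Hence
$$
3k'+r\leq w-\nu<w.
$$
By induction, (\ref{contribution}) lies in $\calA_{w-1}$ as soon as $e'$ exceeds a bound $e(\Gamma)$.

It remains to divide the relevant components among finitely many types. The bound $e(\Gamma)$ depends on the small vertices, so we separate small from big at a gap in the degrees. We define integers $e=e_0<e_1<e_2<\cdots$ and finite sets of types $\mathcal G_0,\mathcal G_1,\dots$ alternately. Given $e_0,\dots,e_i$, let $\mathcal G_i$ be the set of types such that
\begin{itemize}
\item the number of edges is at least $1$ and at most $w$;
\item each small vertex has degree at most $e_i$ and genus at most $\max(2k,e_i^2)$;
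\item for each $i'<i$, some small vertex has degree in the interval $(e_{i'},e_{i'+1}]$;
\item each connected component without a big vertex has total degree greater than $e$.
\end{itemize}
Then choose $e_{i+1}>e_i$ exceeding $e(\Gamma)$ for all $\Gamma\in\mathcal G_i$.

Take a relevant component of $\frC$ whose general source $C$ is singular, with all $d_j>e$. By Lemma~\ref{bounded}(1), $C$ has at most $w$ nodes, and thus at most $w+m$ irreducible components. So there is a least $i$, with $i\leq w+m$, for which no component of $C$ has degree in $(e_i,e_{i+1}]$. Call a component small if its degree is at most $e_i$. By Lemma~\ref{bounded}(2), the dual graph is then $(\Gamma,\mu)$ with $\Gamma\in\mathcal G_i$ and $\mu>e_{i+1}$. Conversely, a pair of this kind has all $d_j>e$ and determines $i$ by the same rule. So each relevant component is counted exactly once, and $\Phi_e^\vir-\Phi_e$ is the sum of the series (\ref{contribution}), with $e'=e_{i+1}$, over $i\leq w+m$ and $\Gamma\in\mathcal G_i$. This is a finite sum of elements of $\calA_{w-1}$.
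\end{proof}

Note the special case in which $m=1$ and $Y$ is the whole stack of jets. The theorem then expresses the descendant integrals over the main component of $\Mbar_{g,n}(\pp,d)$ in terms of virtual ones, by one formula for all $g$ and all large $d$.

\section{The characteristic numbers of singular curves}
\label{numbers}

Let $Y\subset\calJ_n^K$ be an integral closed substack, with $n\geq1$. Put $k=\codim Y-n$ and $a=3d+g-1-k$. Let $N_{d,g}(Y)$ be the number of maps of degree $d$ from nonsingular connected $n$-pointed curves of genus $g$, whose jets lie in $Y$ and whose images pass through $a$ general points.

\begin{lem}
\label{enumerative}
There is a $d_0$ such that, for all $d\geq d_0$ and all $g$, the number $N_{d,g}(Y)$ is finite and equals $\int H^a\cap[Y_\lambda]$, where $\lambda=(g,d)$. Each map $f$ which is counted is birational onto its image, and its jets lie in any previously chosen dense open substack of $Y$. No unmarked branch passes through the image of a marking, and elsewhere the image of $f$ has only nodes.
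\end{lem}

\begin{proof}
No member of an irrelevant substack passes through $a$ general points. For large $d$, Lemma~\ref{bounded} shows that every component of the locus of maps with nonsingular source which are not $K$-free, or not birational, is irrelevant. So the maps in question lie in the $K$-free part of $Y_\lambda$, which is reduced of dimension $a$, and they have no automorphisms. The $a$th fiber power of the universal curve over $Y_\lambda$ maps to $(\pp)^a$ with degree $\int H^a\cap[Y_\lambda]$. A general fiber of this map is reduced and avoids any given substack of smaller dimension. In particular the $a$ points are nonsingular points of each curve counted, so that this degree is $N_{d,g}(Y)$. For the same reason the jets avoid any given proper closed substack of $Y$.

We must still exclude an unmarked branch through the image of a marking, a ramification point, a tangency between two branches, and a triple point. These are conditions on the jets at $1$, $1$, $2$ and $3$ additional markings, of codimension $2$, $2$, $3$ and $4$ respectively. For large $d$, a map with one of these features passing through the $a$ points would again be $K$-free, with its additional markings. It would then belong to a family of dimension at most $a-1$, which is impossible.
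\end{proof}

Put
$$
\calF(Y)=\sum_{d\geq d_0}\ \sum_{g\geq0}N_{d,g}(Y)\,\frac{q^du^g}{a!}.
$$
Changing $d_0$ changes this series by a polynomial. Theorem~\ref{compare}, applied with $m=1$ and $\alpha=1$, gives
\begin{equation}
\label{leading}
\calF(Y)\equiv\des{\,[Y]\,}\pmod{\calA_{3k+n-1}}.
\end{equation}

Now let $S$ be a nonempty finite collection of topological or analytic types of reduced plane curve singularities other than nodes, having $n$ branches in all. By finite determinacy \cite{GLS}, there is a $K$ such that the $K$-jets of $n$ parametrized branches decide whether these branches, in some order, form exactly the singularities $S$. The jets for which they do so make up a constructible subset of $\calJ_n^K$. We define the number $k$ of conditions imposed by $S$ by saying that this subset has codimension $k+n$. Let $[Y_S]$ be the sum of the classes of the components of that codimension in its closure.

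\begin{thm}
\label{singular}
There is a $d_0$ such that $N_{d,g}(S)$ is finite for all $d\geq d_0$ and all $g$, and
$$
\sum_{d\geq d_0}\ \sum_{g\geq0}N_{d,g}(S)\,\frac{q^du^g}{(3d+g-1-k)!}
\equiv\frac1{n!}\des{\,[Y_S]\,}\pmod{\calA_{3k+n-1}}.
$$
In particular this series is a polynomial, with rational coefficients, in $q$, $u$, and the finitely many series $\des\alpha$ for which $\alpha$ is a monomial of nonnegative defect and weight at most $3k+n$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{enumerative} to each component of the closure. For large $d$ a component of codimension greater than $k+n$ gives no curve through $3d+g-1-k$ general points. The others give exactly the curves counted by $N_{d,g}(S)$, each with the $n!$ orderings of its $n$ branches. Now use (\ref{leading}).
\end{proof}

To obtain the converse, we single out three conditions on the jet at one marking. For $0\leq p\leq K$, let $Y_{p,1}$ be the condition of meeting a given line to order at least $p+1$. Let $Y_{p,2}$ be the condition of doing so at a given point of the line. Let $Y_{p,0}$ be the condition of doing so with some line through a given point. Thus $Y_{1,1}$ and $Y_{1,2}$ are the two tangency conditions of \cite{EK}. A \emph{contact condition} is a product of such conditions, one at each of $n\geq1$ markings.

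\begin{thm}
\label{rings}
The following $\Q[q,u]$-algebras coincide:
\begin{enumerate}
\item the algebra $\calA$ generated by the descendant series;
\item the algebra generated by all the series $\calF(Y)$;
\item the algebra generated by the series $\calF(Y)$ of the contact conditions.
\end{enumerate}
\end{thm}

\begin{proof}
The third is contained in the second, and by (\ref{leading}) the second is contained in the first. Now $Y_{p,1}$ is the zero locus of the $p$-jet of a linear form, so that
$$
[Y_{p,1}]=h(h+\psi)\cdots(h+p\psi),\qquad[Y_{p,2}]=h\,[Y_{p,1}].
$$
Letting the line move in a pencil, we see that $[Y_{p,0}]$ is the coefficient of $\eta$ in $\prod_{l=0}^p(h+\eta+l\psi)$. In each case $[Y_{p,c}]$ is homogeneous, and equals $p!\,h^c\psi^p$ plus a multiple of $h^{c+1}$. Hence any monomial $\alpha$ is a linear combination of the classes of contact conditions with the same degree and the same number of markings. Let $w$ be its weight. By (\ref{leading}), $\des\alpha$ is congruent modulo $\calA_{w-1}$ to the same combination of their series $\calF(Y)$. Induction on $w$ shows that the first algebra is contained in the third.
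\end{proof}

We close by writing out (\ref{mainformula}) for one ordinary cusp $A_2$. The result is a form of the relation of Diaz and Harris \cite{DH}, and we include it only to show the shape of the formulas. Here $n=k=1$ and $[Y_S]=c_2(T_\pp\otimes T^*_C)=3h^2+3h\psi+\psi^2$. By the proof of Lemma~\ref{bounded}, only two kinds of degenerate maps pass through the $3d+g-2$ points.

Those of the first kind have one node in the source, and the marking lies on a contracted rational component inserted there. The differential of the map has a simple zero at the node of the universal curve, so each counts once. An irreducible one arises from a choice of one of the $\binom{d-1}2-(g-1)$ nodes of a curve of genus $g-1$. A reducible one arises from a choice of one of the $d_1d_2$ intersections of two curves.

Those of the second kind consist of a curve $C$ of genus $g-1$ with a contracted elliptic tail. Without the marking they are parametrized by $C\times\Mbar_{1,1}$, with virtual class $c_1(\calN_f)-c_1(\mathbb E)$, where $\mathbb E$ is the Hodge bundle. The class $[Y_S]$ pushes forward from the universal curve to $6h+c_1(\omega_C)+c_1(\mathbb E)$. Since $\deg\mathbb E=1/24$, each $C$ contributes
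$$
\tfrac1{24}(\deg\calN_f-6d-\deg\omega_C)=-d/8.
$$
Subtracting both kinds, and using the divisor and dilaton equations, we find that
\begin{multline*}
\sum_{d,g}N_{d,g}(A_2)\frac{q^du^g}{(3d+g-2)!}
=\des{3h^2+3h\psi+\psi^2}-\tfrac12\des h^2\\
-u\Bigl(\tfrac12\des{h_1h_2}-\tfrac12\des\psi-\tfrac{13}8\des h\Bigr).
\end{multline*}
For $d=3$ and $g=0$ this gives $66-42=24$, the classical number of cuspidal cubics through seven points.

\end{document}
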